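\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\DD{\mathbb{D}}
\newcommand\EE{\mathbb{E}}
\newcommand\kk{\Bbbk}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\ls[1]{#1(\!(t^{-1})\!)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\dist}{dist}
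\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Goldfeld's density conjecture for abelian $t$-modules over $\F_q(\theta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M38, 11G09. Secondary: 11R58, 11T23}

\begin{abstract}
We study the vanishing of Goss $L$-functions in families of twists. For every $q\ge3$ and every abelian $t$-module over $\F_q(\theta)$, we prove that $100\%$ of the twists have the least analytic rank allowed by the trivial zeros. In particular, at a given negative integer, almost no Dirichlet $L$-function of a character with values in $\F_q$ has a nontrivial zero. We also determine the typical degree of these special values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The special values of Goss $L$-functions are much better understood at positive integers than at negative ones. Let $A=\F_q[\theta]$ with $q\ge 3$, and let $K=\F_q(\theta)$. A nonzero $f\in A$ defines the power residue character $\chi_f(a)=\prod_{a(\alpha)=0}f(\alpha)\in\F_q$ on monic polynomials, and the values
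\[L(\chi_f,n)=\sum_{d\ge0}\ \sum_{a\text{ monic},\ \deg a=d}\chi_f(a)\,a^{-n}\qquad(n\in\mathbb Z).\]
For $n\ge1$ they are given by a convergent Euler product, so they are not zero. They are described by logarithms and class formulas in the works of G. Anderson, D. Thakur and L. Taelman (\cite{AT}, \cite{And96}, \cite{Tae}). For $n=-N<0$ they belong to $A$. B. Angl\`es, F. Pellarin and F. Tavares Ribeiro \cite{APT} showed that both kinds of values are governed by one family of polynomials $\sigma_s(t_1,\dots,t_s,z)$, the Anderson-Stark units. For instance, if $f=c\prod_{i=1}^m(\zeta_i-\theta)$, their definition gives
\[L(\chi_f,-N)=\sigma_{m+N+1}(\zeta_1,\dots,\zeta_m,\theta,\dots,\theta,c).\]
This formula does not say when the value is zero, and no functional equation is available to transfer the question to positive integers.

A. Grishkov and D. Logachev (\cite{GL16}, \cite{GL25}) studied this question as an analogue of the rank problem for quadratic twists of an elliptic curve. Up to renaming $\theta$ as $t$, $L(\chi_f,-N)$ is the value at $z=1$ of the $L$-function of the twist by $f$ of the $N$th tensor power of the Carlitz module. They call the order of vanishing at $z=1$ the analytic rank. They found a trivial zero for one of the $(q-1)^2$ classes of twists at infinity. Their computations for the Carlitz module indicate that most twists have rank $1$ in this class and rank $0$ in the others \cite[\S2]{GL25}. They ask for the asymptotic number of twists of given rank, and they propose to study arbitrary Drinfeld modules \cite[Problem 3.4 and \S6]{GL25}. Exceptions do occur: D. Niedbala Giraudin \cite{NG} proved that the ranks of the twists of the Carlitz module are unbounded.

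The expected statement is the analogue of the density form of Goldfeld's conjecture \cite{Gol}. For elliptic curves we refer to the work of A. Smith \cite{Smi} and to the preprint \cite{OAI}, and for complex Dirichlet $L$-functions over $K$ to P. Koymans, C. Pagano and M. Shusterman \cite{KPS}. Smith's method uses the fact that a twist of order $\ell$ does not change the $\ell$-torsion, up to semisimplification. Nothing similar happens here, since the torsion of a $t$-module is killed by $p$ and the twists have order prime to $p$. As far as we know, no density one result was available, even for the Carlitz module over $\F_3(\theta)$.

\medskip

We now describe our results. Let $M$ be the $t$-motive of any abelian $t$-module over $K$, for example of a Drinfeld module of any rank. Let $S$ be a finite set of places containing $\infty$ and the bad primes of a model of $M$. The twist $M_f$ is obtained by multiplying the Frobenius of $M$ by $f$. Twists are parametrized by the polynomials free of $(q-1)$th powers, and we write $\mathcal F_m$ for the set of those of degree $m$. The $L$-function $L_S(M_f,z)$, without the Euler factors at $S$, lies in $\F_q[t,z]$. For each $v\in S$ we define the number $\rho_v(f)$ of trivial zeros at $v$. It depends only on the class of $f$ in $K_v^\times/K_v^{\times(q-1)}$, and it is zero for all but at most $\operatorname{rank}M$ of these $(q-1)^2$ classes. We prove (Theorem \ref{main}) that $\ord_{z=1}L_S(M_f,z)\ge\sum_{v\in S}\rho_v(f)$ for all $f\in\mathcal F_m$ when $m$ is large, and that
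\[\lim_{m\to\infty}\frac{1}{\#\mathcal F_m}\,\#\Big\{f\in\mathcal F_m\ :\ \ord_{z=1}L_S(M_f,z)=\sum_{v\in S}\rho_v(f)\Big\}=1.\]
Here $q\ge3$ is fixed and arbitrary (there are no such twists for $q=2$). We do not assume that $M$ is pure, simple or uniformizable.

For the tensor powers of the Carlitz module we obtain more (Corollary \ref{carlitz}). Fix $N\ge1$. Outside the class of the trivial zero, $L(\chi_f,-N)\neq0$ for $100\%$ of the $f$, and the difference
\[\deg L(\chi_f,-N)-\frac{N\deg f}{q-1}\]
is bounded in probability. Inside that class, the zero is simple for $100\%$ of the $f$.

\medskip

By Anderson's trace formula, a nontrivial zero is a fixed vector of a twisted Cartier operator on a space of dimension proportional to $m$. We expand this vector in powers of $1/t$. The expansion involves $f$ only through a basis of the kernel of the twisted Cartier operator on $A$ and the successive preimages of this basis. We call such a system a chain. We show that a random chain produces no nontrivial zero, and that the chains coming from polynomials are equidistributed. The second point rests on an action of a product of groups $(A/P)^\times$ on polynomials, along whose orbits the chain is a polynomial function of $(c,c^{-1})$.

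Several ingredients have antecedents. The kernel of the Cartier operator was studied as a lattice by D. Garton, J. Thunder and C. Weir \cite{GTW}, for $a$-numbers in characteristic $3$. Viewing a Selmer group as the intersection of two subspaces in random position is the idea of B. Poonen and E. Rains \cite{PR}. The bias of a multilinear form is used as in \cite{GW} and \cite{Lov}.

In \S3 we study the fixed point equation at the places of $S$. In \S4 we prove that random chains are in general position. In \S5 we prove the equidistribution theorem, which does not involve $M$. The results on $L$-values are deduced in \S6.

\section{Notation}

We assume throughout that $q\ge3$, and we fix a nontrivial additive character $\psi$ of $\F_q$. A prime is a monic irreducible polynomial $P\in A$, and $|P|=q^{\deg P}$. Let $\cP_m$ be the set of polynomials of degree $m$ which are not divisible by the $q$th power of a prime. It contains the squarefree ones, hence at least two thirds of all polynomials of degree $m$. Probabilities on $\cP_m$ are uniform.

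Fix a monic $\Delta\in A$. Let $R=A[1/\Delta]$, let $S$ consist of $\infty$ and the primes dividing $\Delta$, and let $K_S=\prod_{v\in S}K_v$. Then
\[K_S=R\oplus\DD,\qquad \DD=\theta^{-1}O_\infty\times\prod_{v\mid\Delta}O_v,\]
and we write $y=[y]+\{y\}$ accordingly. For $y\in K$, the principal part $\{y\}_P$ is the element of $A[1/P]$ of negative degree such that $y-\{y\}_P$ is regular at $P$. Thus $\{y\}=\sum_{P\notin S}\{y\}_P$. Let $\Res_v(y)\in\F_q$ be the trace of the residue of $y\,d\theta$ at $v$, and let $\Res=\sum_{v\in S}\Res_v$. The pairing $\Res(yy')$ identifies $K_S$ with its continuous dual, and $R$ is its own orthogonal. So the characters of $\DD$ are the maps $y\mapsto\psi(\Res(\lambda y))$ with $\lambda\in R$, and only $\lambda=0$ gives the trivial one.

If $E$ is one of $A,R,K,K_v,K_S$, every $y\in E$ is uniquely $\sum_{k=0}^{q-1}\theta^ky_k^q$ with $y_k\in E$. The Cartier operator is $\cC(y)=y_{q-1}$. It satisfies $\cC(y^qy')=y\,\cC(y')$ and $\Res\circ\,\cC=\Res$. We put $X_f(y)=\cC(fy)$.

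Let $\kk=\ls{\F_q}$. For an $\F_q$-vector space $E$, the space $\ls E$ is a Banach space over $\kk$ for the norm $\|y\|=q^{\deg_ty}$. The maps $\cC$ and $\Res$ act on coefficients, and $y^{(j)}$ is obtained by raising the coefficients of $y$ to the power $q^j$. On a ball of $\ls{K_S}$, the \emph{weak topology} is that of convergence of each coefficient in $K_S$. A series is \emph{moderate} if the orders of the poles of its coefficients are bounded. The moderate elements of $\ls R$ form the ring $\kk\otimes R$. If $K_v=\F_v(\!(\pi)\!)$, we put $\widehat K_v=(\kk\otimes\F_v)(\!(\pi)\!)$ and $\widehat K_S=\prod_{v\in S}\widehat K_v$. The field $\widehat K_v$ contains the moderate series of $\ls{K_v}$, and the maps $y\mapsto y^{(1)}$ and $\Res_v$ extend to it.

The letters $g,u$ denote column vectors and $h$ denotes a row vector. We put $\langle h,g\rangle=\Res(hg)\in\kk$. Let $\cU$ be an open subspace of $K_S$. A bounded linear form on $\ls{\cU}^r$ which is weakly continuous on the unit ball is of the form $\langle h,\cdot\rangle$ with $h\in\ls{K_S}^r$, as one sees by restricting it to $\cU^r$.

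For an invertible matrix $\Phi$ we write
\[\Psi=\Phi^{-1},\qquad \Phi_j=\Phi^{(j-1)}\cdots\Phi^{(1)}\Phi,\qquad\Psi_j=\Phi_j^{-1}.\]
We say that $\Phi\in M_r(\kk\otimes R)$ is \emph{admissible} if $(t-\theta)^d\Psi\in M_r(\kk\otimes R)$ for some $d$, and $\|\Psi_j\|\to0$. It is \emph{simple} if no proper nonzero subspace of $\kk(\theta)^r$ is stable under $h\mapsto h^{(1)}\Phi$. We put
\[L(\Phi,f,z)=\prod_{P\notin S}\det\big(1-z^{\deg P}\chi_f(P)\,\Phi_{\deg P}(\alpha_P)\big)^{-1},\]
where $\alpha_P$ is a root of $P$, substituted for $\theta$. We use Anderson's trace formula (\cite{And00}, \cite[\S8.3]{BP}; see also \cite[\S1.3]{CG}) in the following form. Let $\kappa_f(g)=\cC(f\Phi g)$ act on $(\kk\otimes R)^r$. Let $V$ be a stable subspace of finite dimension, such that every vector is sent into $V$ by some power of $\kappa_f$. Then
\begin{equation}\label{trace}
L(\Phi,f,z)=\det(1-z\kappa_f\mid V).
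\end{equation}

The $t$-motive $M$ of an abelian $t$-module over $K$ (see \cite{And86}) has a $K[t]$-basis $\mathbf m$ with $\tau\mathbf m=\Phi\mathbf m$ and $\det\Phi=c(t-\theta)^d$, $c\in K^\times$. We choose $\Delta$ so that $\Phi\in M_r(R[t])$ and $c\in R^\times$. The twist $M_f$ has matrix $f\Phi$, and $L_S(M_f,z)=L(\Phi,f,z)$. The next lemma is the well-known positivity of the weights.

\begin{lem}\label{positive}
The matrix $\Phi$ of an abelian $t$-module is admissible.
\end{lem}
\begin{proof}
Extend scalars to $\overline K$. Then $M$ is finitely generated over $\overline K[\tau]$. Let $\Lambda$ be the $\overline K[[t^{-1}]]$-lattice spanned by $t^e\mathbf m$, with $e$ so large that $\Lambda$ contains the generators. Write $\tau^i\Lambda$ for the lattice spanned by the image of $\Lambda$. For some $j\ge1$ we have $t\Lambda\subset\Lambda+\dots+\tau^j\Lambda$. Put $\Lambda'=\Lambda+\dots+\tau^{j-1}\Lambda$. Nakayama's lemma gives $\Lambda\subset t^{-1}\tau\Lambda'$. Hence $\Lambda'\subset\tau\Lambda'$, and then $\Lambda'\subset t^{-1}\tau^j\Lambda'$. Since $\mathbf m=\Psi_i\tau^i\mathbf m$, we get $\|\Psi_i\|\to0$.
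\end{proof}

\section{Some Fredholm theory}

\subsection{Three operators}
In \S3 and \S4 we fix an admissible $\Phi$ and a nonzero $\varphi\in A$. Later $\varphi$ will represent a class of $K_S^\times/K_S^{\times(q-1)}$. The letter $C$ denotes constants depending only on $\Phi,S,\varphi$. We put $X=X_\varphi$ and
\[\kappa(g)=X(\Phi g),\qquad F(u)=\Psi u^{(1)},\qquad\tau(h)=\varphi\,h^{(1)}\Phi.\]
For $y\in K_S$ we have
\begin{equation}\label{basic}
\kappa(yF(u))=X(y)u,\qquad F^j(u)=\Psi_ju^{(j)},\qquad\langle h,\kappa g\rangle=\langle\tau h,g\rangle.
\end{equation}

\begin{lem}\label{rightinv}
Let $E$ be $R$ or $K_S$, and suppose that $X(w)=1$ for some $w\in E$ (which always holds for $K_S$). Then $\kappa-1$ has a right inverse on $\ls E^r$ of norm at most $\sup_j\|\Psi_j\|$.
\end{lem}
\begin{proof}
We have $\kappa\circ wF=1$ and $\|(wF)^j\|\le\|\Psi_j\|$. Take $\sum_{j\ge1}(wF)^j$.
\end{proof}

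\subsection{The local conditions}\label{local}
For $v\in S$, let $W_v$ be the sum of all $\tau$-stable $\kk$-subspaces of finite dimension of $\widehat K_v^r$. Since $v(\tau h)=q\,v(h)+O(1)$, the nonzero vectors of $W_v$ have bounded valuation. So $W_v$ has finite dimension. Put $W=\bigoplus_{v\in S}W_v$. When $\Phi$ is simple, we define the number of trivial zeros at $v$ by
\[\rho_v(\varphi)=\ord_{z=1}\det(1-z\tau\mid W_v).\]
Multiplying $\varphi$ by $y^{q-1}$, with $y\in K_v^\times$, replaces $W_v$ by $y^{-1}W_v$ and does not change this determinant.

Let $\cU_k=\{y\in K_S:\ v(y)\ge-k\text{ for all }v\in S\}$. For all large $k$, $\kappa$ maps $\ls{\cU_k}^r$ into $\ls{\cU_{k-1}}^r$. Fix $\cU=\cU_k$ with $k$ beyond this threshold, and put $\cL=\ls{\cU}^r$. We also take $k$ so large that $\tau$ strictly increases valuations on the orthogonal $\cL^\perp$ of $\cL$ in $\widehat K_S^r$. Then $\tau-1$ is bijective on $\cL^\perp$, and $W\cap\cL^\perp=0$. Put
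\[\cL^0=\{g\in\cL:\ \langle h,g\rangle=0\text{ for all }h\in W\}.\]
This space is stable under $\kappa$, and $\cL/\cL^0$ is the dual of $W$. The balls of $\cL$ and $\cL^0$ are weakly compact. We fix an open subspace $\cU'\subset\cU$ with $\ls{\cU'}^r\subset\cL^0$. By the Riemann-Roch theorem, if $\varpi\in K_S^\times$ and $\sum_{v\in S}v(\varpi)\deg v$ is large, then $K_S=\varpi R+\cU'$. In that case
\begin{equation}\label{RR}
\ls{K_S}^r=\varpi\ls R^r+\cL^0.
\end{equation}

\begin{lem}\label{moderate}
Let $v\in S$ and $h\in\ls{K_v}^r$. If $\mu=\tau h-h$ is moderate, then so is $h$.
\end{lem}
\begin{proof}
We have
\begin{equation}\label{mahler}
h^{(1)}=\varphi^{-1}(h+\mu)\Psi.
\end{equation}
Take $j$ with $\|\Psi_j\|<1$ and iterate. We get $h^{(j)}=h\Theta+\mu'$ with $\|\Theta\|<1$. The entries of $\Theta$ and $\mu'$ are moderate series divided by products of factors $t-\theta^{q^i}$. We may assume $\|h\|,\|\mu'\|\le1$. For some $c$, the coefficients of $t^{-i}$ in $\Theta$ and $\mu'$ have poles of order at most $c$ if $v\neq\infty$, and at most $c(i+1)$ if $v=\infty$. Since $q^j\ge2$, induction on $i$ gives the same bounds for $h$. This settles the case $v\ne\infty$.

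Let $v=\infty$, and write $h=\sum_{k\in\mathbb Z}H_k\theta^k$ with $H_k\in\kk^r$. We have shown that $\|H_k\|\le\min(1,q^{1-k/c})$. So $h$ is an analytic function of $\theta$ on the annulus $1<|\theta|<q^{1/c}$ over a completed algebraic closure of $\kk$, and $h^{(1)}=h(\theta^q)$. On $|\theta|>1$ the functions $\mu$, $\varphi^{\pm1}$, $\Phi$ and $(t-\theta)^d\Psi$ are analytic and have polynomial growth.

Suppose that $p_0h$ is analytic on $1<|\theta|<\varrho$ for a nonzero $p_0\in\kk[\theta]$. By \eqref{mahler}, so is $p_1^q\,h(\theta^q)$, where $p_1=(t-\theta)^dp_0$. As $p_1^q$ is a polynomial in $\theta^q$, the same hypothesis holds with $\varrho^q$ in place of $\varrho$. Therefore $h$ is meromorphic on $|\theta|>1$.

Let $e(x)\ge0$ be the order of its pole at $x$. By \eqref{mahler}, $e(x)=q\,e(x^q)$ for $x\ne t$. If no $x^{q^i}$ with $i\ge0$ equals $t$, then $e(x)$ is divisible by every power of $q$, so $e(x)=0$. Otherwise $e(x^{1/q^i})=q^ie(x)$ for all $i\geq0$, and $x^{1/q^i}$ lies in the first annulus for large $i$, so again $e(x)=0$. Thus $h$ is analytic on $|\theta|>1$.

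Finally, let $|h|_\varrho=\max_k\|H_k\|\varrho^k$. For large $\varrho$, \eqref{mahler} gives $|h|_{\varrho^q}\le\varrho^{c'}\max(|h|_\varrho,1)$ with a constant $c'$. Hence $|h|_{\varrho^{q^i}}=O(\varrho^{c'q^i})$, and $H_k=0$ for $k>c'$.
\end{proof}

\begin{prop}\label{surj}
The map $\kappa-1:\cL^0\to\cL^0$ is surjective. Every $g\in\cL^0$ has a preimage of norm at most $C\|g\|$.
\end{prop}
\begin{proof}
Let $I=(\kappa-1)\cL^0$. Take $\varpi=1/P$ for a prime $P$ of large degree. The space $\varpi\ls R^r$ is stable under $\kappa$. By Lemma \ref{rightinv} and \eqref{RR}, we have $\cL=I+(\cL\cap\varpi\ls R^r)$. So $I$ has finite codimension in $\cL$. By the open mapping theorem, $I$ is closed and its unit ball $I^\circ$ lies in the image of a ball of $\cL^0$. Hence $I^\circ$ is weakly compact. The subgroups $I^\circ+t^{-k}\cL^\circ$ of the unit ball $\cL^\circ$ are then weakly closed and of finite index, so they are weakly open.

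It follows that a linear form on $\cL$ which vanishes on $I$ is $\langle h,\cdot\rangle$ for some $h\in\ls{K_S}^r$. The form $\langle\tau h-h,\cdot\rangle$ vanishes on $\cL^0$, so it agrees on $\cL$ with $\langle h_0,\cdot\rangle$ for some $h_0\in W$. Thus $\tau h-h$ differs from a truncation of $h_0$ by a series whose coefficients are orthogonal to $\cU$. In particular it is moderate. By Lemma \ref{moderate}, $h\in\widehat K_S^r$, and $\tau h-h-h_0\in\cL^\perp$. After changing $h$ by an element of $\cL^\perp$, we have $\tau h-h=h_0$. Then $h\in W$, and the form vanishes on $\cL^0$. This proves $I=\cL^0$. The bound follows from the open mapping theorem.
\end{proof}

Let $\cS$ be the kernel of $\kappa-1$ on $\ls{K_S}^r$, and let $\cB=\cS\cap\cL^0$.

\begin{cor}\label{dist}
For $g\in\cS$ we have $\dist(g,\cB)\le C\dist(g,\cL^0)$. In particular, $\dist(g,\cB)\to0$ when $g$ tends weakly to $0$ in a ball of $\cS$.
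\end{cor}
\begin{proof}
If $g_1\in\cL^0$, then $\|(\kappa-1)g_1\|\le C\|g-g_1\|$. By Proposition \ref{surj}, $g_1$ is within $C\|g-g_1\|$ of $\cB$. The last assertion holds because $\ls{\cU'}^r\subset\cL^0$.
\end{proof}

\subsection{Chains}
Let $E$ and $w$ be as in Lemma \ref{rightinv}. A \emph{chain} in $E$ is a family $\beta=(\beta_a^j)$ of elements of $E$, indexed by $1\le a\le q-1$ and $j\ge0$, such that the $\beta^0_a$ form a basis of $\ker X$ over the ring of $q$th powers of $E$, and
\[X(\beta_a^{j+1})=\beta_a^j.\]
For $u=(u_a)\in(\ls E^r)^{q-1}$ we put
\[G_\beta(u)=\sum_{j\ge0}\sum_a\beta_a^j\,F^{j+1}(u_a).\]
Chains in $K_S$ are given the topology of termwise convergence.

\begin{lem}\label{param}
The map $G_\beta$ is a bijection from $(\ls E^r)^{q-1}$ onto the kernel of $\kappa-1$ on $\ls E^r$, and $\|G_\beta^{\pm1}\|\le C$. For $E=K_S$, the maps $(\beta,u)\mapsto G_\beta(u)$ and $(\beta,g)\mapsto G_\beta^{-1}(g)$ are weakly continuous on balls.
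\end{lem}
\begin{proof}
By \eqref{basic}, $\kappa G_\beta=G_\beta$. The elements $w,\beta_1^0,\dots,\beta^0_{q-1}$ form a basis of $E$ over its $q$th powers. So every $g\in\ls E^r$ is uniquely
\begin{equation}\label{decomp}
g=wF(u_0)+\sum_a\beta_a^0F(u_a),
\end{equation}
with $\|u_a\|\le C\|g\|$ and $u_0=\kappa g$. Put $\pi(g)=(u_a)_{a\ge1}$. If $\kappa g=g$ and $\pi(g)=0$, then $g=(wF)^jg$ for all $j$, so $g=0$. For $j\ge1$, write $\beta_a^j-w(\beta_a^{j-1})^q=\sum_ic_{j,ia}^q\beta_i^0$. Computing $G_\beta-wFG_\beta$ gives
\begin{equation}\label{piG}
\pi\circ G_\beta=1+\sum_{j\ge1}c_jF^j,\qquad c_j\in M_{q-1}(E).
\end{equation}
In the ring of twisted power series in $F$, the right side has an inverse of the same shape, whose coefficients are polynomials in the entries of the $c_j$. Every such series converges, uniformly in its coefficients, to an operator of norm at most $C$. All the assertions follow.
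\end{proof}

\section{Random chains}

\subsection{Selmer spaces}
Put $\cE=(\ls{K_S}^r)^{q-1}$ and $\cE_R=(\ls R^r)^{q-1}$. For a chain $\beta$ in $K_S$ we define
\[\cB_\beta=G_\beta^{-1}(\cB),\qquad\Sel(\beta)=\cE_R\cap\cB_\beta.\]
For a family $h=(h_a)$ of rows and $u\in\cE$, we write $\langle h,u\rangle=\sum_a\langle h_a,u_a\rangle$.

\begin{lem}\label{fred}
\begin{enumerate}
\item The space $\Sel(\beta)$ has finite dimension. If $\cE'$ is a closed complement of it in $\cE_R$, there is $c\ge1$ such that $\|u\|\le c\dist(u,\cB_\beta)$ for all $u\in\cE'$.
\item If $\cE_R+\cB_\beta\ne\cE$, there is a nonzero family $h=(h_a)$ of rows in $\ls R^r$ such that $\langle h,\cdot\rangle$ vanishes on $\cE_R+\cB_\beta$.
\item Let $\epsilon>0$. If $\beta'$ is close enough to $\beta$, then $\dist(u,\cB_{\beta'})\le\epsilon\|u\|$ for all $u\in\cB_\beta$, and $\dist(u,\cB_{\beta})\le\epsilon\|u\|$ for all $u\in\cB_{\beta'}$.
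\end{enumerate}
\end{lem}
\begin{proof}
(1) The unit ball of $\cB_\beta$ is weakly compact and $R$ is discrete. So only finitely many vectors of $R^{r(q-1)}$ are leading coefficients of elements of $\cB_\beta$. Let $R'$ be a complement of their span. Then $\dist(u,\cB_\beta)=\|u\|$ on $\ls{R'}$. The map $\cE_R\to\cE/\cB_\beta$ is thus isometric on a closed subspace of finite codimension. Its kernel has finite dimension and its image is closed. We conclude by the open mapping theorem.

(2) We have just seen that $\cE_R+\cB_\beta$ is closed. Since $\kk$ is a local field, the Hahn-Banach theorem gives a nonzero bounded form vanishing on it. By Corollary \ref{dist} this form is weakly continuous on the unit ball, so it is $\langle h,\cdot\rangle$. The coefficients of $h$ are orthogonal to $R$, so they lie in $R$.

(3) When $\beta'\to\beta$, both $G_{\beta'}G_\beta^{-1}g-g$ and $G_{\beta}G_{\beta'}^{-1}g-g$ tend weakly to $0$ in a ball of $\cS$. By compactness, this is uniform for $g$ in a ball of $\cB$. Apply Corollary \ref{dist}.
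\end{proof}

For $c\ge1$, let $Y_c$ be the set of chains satisfying at least one of the following conditions:
\begin{enumerate}
\item[(a)] $\|u\|\le c\dist(u,\cB_\beta)$ for all $u\in\cE_R$;
\item[(b)] every $u\in\cE$ is the sum of an element of $\cE_R$ and an element of $\cB_\beta$, both of norm at most $c\|u\|$.
\end{enumerate}
By Lemma \ref{fred}(3) with $\epsilon<1/c$, each condition is open (for (b), use successive approximation). For the same reason the inequality in Lemma \ref{fred}(1) persists near $\beta$, so $\dim\Sel(\beta)$ is upper semicontinuous. The complement of $\bigcup_cY_c$ is the closed set
\[Z=\{\beta:\ \Sel(\beta)\ne0\ \text{ and }\ \cE_R+\cB_\beta\neq\cE\}.\]

\begin{lem}\label{generate}
Suppose that $\Phi$ is simple, and let $u\in\Sel(\beta)$ be nonzero. Then the vectors $F^j(u_a)$ span $\ls K^r$ over $\ls K$.
\end{lem}
\begin{proof}
Let $\cN$ be their span, and let $\cN_v$ be their span over $\ls{K_v}$, for $v\in S$. Note that $F$ preserves linear independence, so it sends a basis of an $F$-stable subspace to a basis. Let $\cN_v'$ be the span of the moderate vectors of $\cN_v$. It contains the $v$-component of $g=G_\beta(u)$. It is $F$-stable, because $(t-\theta)^dF$ preserves moderate vectors. By expanding a vector of $\cN'_v$ in the image of a basis under $F$, we see that its components in \eqref{decomp} lie in $\cN'_v$. Inverting \eqref{piG}, we get $u_a\in\cN_v'$. Hence $\cN_v'=\cN_v$.

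Let $y$ be a ratio of two Pl\"ucker coordinates of $\cN$. It is a quotient of two elements of $\ls R$, and at each $v\in S$ it is a quotient of two elements of $\ls{O_v}$. Let $b$ be an element of $R[[t^{-1}]]$, or of $O_v[[t^{-1}]]$, with nonzero constant term. The quotient ring by $b$ is finite over $\F_q[[t^{-1}]]$. So $b$ divides a nonzero polynomial in $\theta$ (in $1/\theta$ if $v=\infty$) with coefficients in $\F_q[[t^{-1}]]$. Therefore the product of $y$ by some nonzero element of $\kk[\theta]$ lies in $\ls R$ and is moderate. This shows that $y\in\kk(\theta)$.

Thus $\cN$ is defined over $\kk(\theta)$. Since $h^{(1)}\Phi F(g)=(hg)^{(1)}$, its annihilator is stable under $h\mapsto h^{(1)}\Phi$. As $\Phi$ is simple, the annihilator is zero.
\end{proof}

\subsection{The transversality theorem}
Let $\Omega$ be the locally compact space of pairs $(w,\beta^0)$, where $w\in K_S$ satisfies $X(w)=1$ and $\beta^0$ is a basis of $\ker X$ in $K_S$. Let $\mathbb T$ be the compact group of sequences $\omega=(\omega^j)_{j\ge1}$ in $M_{q-1}(\DD)$. A point of $\Omega\times\mathbb T$ defines a chain, continuously, by
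\begin{equation}\label{chain}
\beta_a^j=w\,(\beta_a^{j-1})^q+\sum_i(\omega^j_{ai})^q\beta_i^0.
\end{equation}

\begin{thm}\label{transversal}
Suppose that $\Phi$ is simple, and fix $(w,\beta^0)\in\Omega$. For Haar almost every $\omega$, the chain \eqref{chain} is not in $Z$.
\end{thm}
\begin{proof}
Otherwise, for some $e\ge1$, the Borel set $Z_e$ of those $\omega$ for which $\beta\in Z$ and $\dim\Sel(\beta)=e$ has positive measure. Given $\omega$ and $j$, let $\omega'$ be obtained by keeping $\omega^1,\dots,\omega^{j-1}$ and choosing the other terms at random. By the martingale convergence theorem, there is $\omega\in Z_e$ such that the probability of $\omega'\in Z_e$ tends to $1$ as $j\to\infty$. We show that this probability is at most $1/q$ for large $j$.

Let $\beta,\beta'$ be the chains of $\omega,\omega'$. By induction on $l$, there are unique $\varepsilon_k\in M_{q-1}(K_S)$ with
\[\beta'^{\,l}_a=\beta_a^l+\sum_{k=1}^l\sum_i\varepsilon_{k,ia}^{\,q^{l-k+1}}\beta_i^{l-k}\qquad(l\ge1).\]
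We have $\varepsilon_k=0$ for $k<j$, and $\varepsilon_{k,ia}-\omega'^{\,k}_{ai}$ depends only on $\omega'^{\,1},\dots,\omega'^{\,k-1}$. Substitution gives
\[G_{\beta'}=G_\beta\circ(1+\mathsf E),\qquad \mathsf E=\sum_{k\ge j}\varepsilon_kF^k.\]
Fix a nonzero $u\in\Sel(\beta)$, and fix $\cE'$, $c$, $h$ as in Lemma \ref{fred}. Put $H_j=\max_i\|h_i\Psi_j\|>0$. Since $\Psi_{j+k}=\Psi_j\Psi_k^{(j)}$, we have
\begin{equation}\label{Ebounds}
\|\mathsf E\|\le C\|\Psi_j\|,\qquad\|\langle h,\mathsf Eu'\rangle\|\le CH_j\|u'\|\quad(u'\in\cE).
\end{equation}

Let $u'\in\Sel(\beta')$, and write $u'=u_1+u_2$ with $u_1\in\Sel(\beta)$, $u_2\in\cE'$. Since $(1+\mathsf E)u'\in\cB_\beta$, we have $\|u_2\|\le c\|\mathsf E\|\,\|u'\|$. For large $j$, the map $u'\mapsto u_1$ is therefore an isometry. If $\omega'\in Z_e$ it is bijective, and we can take $u_1=u$. Now $h$ is orthogonal to $u'$ and to $(1+\mathsf E)u'$, so $\langle h,\mathsf Eu\rangle=-\langle h,\mathsf Eu_2\rangle$. By \eqref{Ebounds},
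\begin{equation}\label{small}
\omega'\in Z_e\quad\Longrightarrow\quad\|\langle h,\mathsf Eu\rangle\|\le cC^2\|u\|\,\|\Psi_j\|\,H_j.
\end{equation}

On the other hand,
\[\langle h,\mathsf Eu\rangle=\sum_{k\ge j}\sum_{i,a}\Res\big(\varepsilon_{k,ia}\,h_iF^k(u_a)\big),\qquad h_iF^k(u_a)\in\ls R.\]
Let $q^s$ be the largest of the norms $\|h_iF^k(u_a)\|$ with $k\ge j$. By Lemma \ref{generate}, there is an invertible matrix $U$, independent of $j$, whose columns are among the $F^k(u_a)$. The entries of $h_i\Psi_jU^{(j)}$ have norm at most $q^s$, so
\[q^s\ge H_j/\|U^{-1}\|.\]
The coefficient of $t^s$ in $\langle h,\mathsf Eu\rangle$ is a finite sum $\sum\Res(\varepsilon_{k,ia}\lambda_{k,ia})$, where the $\lambda_{k,ia}\in R$ are not all zero. Take the largest $k$ that occurs, and condition on the terms of $\omega'$ before it. This shows that the coefficient is uniform in $\F_q$. So $\|\langle h,\mathsf Eu\rangle\|\ge H_j/\|U^{-1}\|$ with probability at least $1-1/q$. As $\|\Psi_j\|\to0$, comparison with \eqref{small} finishes the proof.
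\end{proof}

\section{Equidistribution}

\subsection{The chain of a polynomial}
For $f\in A$ and $0\le k<q$, put $Q_k=\cC(\theta^kf)$. Then
\[f=\sum_k\theta^{q-1-k}Q_k^q,\qquad X_f\Big(\sum_k\theta^ky_k^q\Big)=\sum_kQ_ky_k.\]
Write $m=qm'+q-1-k_0$ with $0\le k_0<q$, and put $Q=Q_{k_0}$. We also fix an index $k_1\ne k_0$. The polynomial $f$ has degree $m$ if and only if $\deg Q=m'$, $\deg Q_k\le m'$ for $k>k_0$, and $\deg Q_k<m'$ for $k<k_0$. It then lies in $\cP_m$ if and only if the $Q_k$ have no common factor.

Let $f\in\cP_m$. Put $\xi_k=Q_k/Q$ for $k\ne k_0$, and
\[\Lambda_f=\Big\{(y_k)_{k\ne k_0}\in A^{q-1}:\ \sum_{k\neq k_0}\xi_ky_k\in A\Big\}.\]
Then $A^{q-1}/\Lambda_f\simeq A/Q$. Every submodule of finite index of $A^{q-1}$ has a reduced basis, that is, a basis whose degrees add up to the degree of the determinant \cite{Len}. The leading coefficient vectors of such a basis are independent. We choose a reduced basis once and for all for each submodule. Let $\mathbf b=(b_{ak})_{1\le a<q,\ k\ne k_0}$ be the matrix whose rows are the chosen basis of $\Lambda_f$, and let $d_a$ be the degrees of the rows, so that $\sum d_a=m'$. Put
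\[b_{ak_0}=-\sum_{k\ne k_0}\xi_kb_{ak},\qquad b_a=\sum_k\theta^kb_{ak}^q.\]
The $b_a$ form a basis of the kernel of $X_f$ in $A$, over the $q$th powers.

Choose $w_0\in A$ with $X_f(w_0)=1$, and write $w_0=\theta^{k_0}Q^{-q}+\sum_ix_i^qb_i$ with $x_i\in K$. The row $x=(x_i)$ is characterized modulo $A^{q-1}$ by
\begin{equation}\label{xchar}
x\mathbf b\in A^{q-1},\qquad\sum_{k\ne k_0}\xi_k\,(x\mathbf b)_k\equiv1/Q\pmod A.
\end{equation}
In particular $Qx\in A^{q-1}$, and $x$ has a pole at every prime dividing $Q$. For $y\in R$ we put
\[B(y)=\theta^{k_0}(y/Q)^q+\sum_i\{yx_i\}^qb_i=y^qw_0-\sum_i[yx_i]^qb_i.\]
Then $B(y)\in R$ and $X_f(B(y))=y$. So $b_a^j=B^j(b_a)$ is a chain in $R$ for $X_f$. We define $\omega(f)\in\mathbb T$ by
\[\omega^j_{ai}(f)=\{b_a^{j-1}x_i\}.\]

Fix a nonzero $\varphi\in A$. We say that $f$ has \emph{type} $\varphi$ if $\varpi^{q-1}f=\varphi$ for some $\varpi\in K_S^\times$. We choose the roots $\varpi$ so that, whenever $f/f'$ is a $1$-unit, the ratio of the two roots is a $1$-unit. We have $X_\varphi(\varpi y)=\varpi X_f(y)$. Hence $\beta(f)=(\varpi b_a^j)$ is a chain in $K_S$ for $X_\varphi$. It is given by \eqref{chain}, with $\omega=\omega(f)$ and
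\[w(f)=\theta^{k_0}f/(\varphi Q^q),\qquad\beta^0_a(f)=\varpi b_a.\]

Let $\cP_m(c)$ be the set of $f\in\cP_m$ such that $\max d_a-\min d_a\le c$, and $v(Q)\le c$ for all finite $v\in S$.

\begin{lem}\label{tight}
\begin{enumerate}
\item We have $\lim_{c\to\infty}\limsup_{m}\operatorname{Prob}(f\notin\cP_m(c))=0$.
\item Let $P$ be a prime, and let $\mathcal A\subset M_{q-1}(A/P)$ have density $\epsilon$. For large $m$, the probability that $f\in\cP_m(c)$ and $\mathbf b\bmod P\in\mathcal A$ is $O_{q,c}(\epsilon)$.
\item For $f\in\cP_m(c)$ of type $\varphi$, the elements $Q^q/f$ and $\varpi b_{ak}^q$ are bounded in $K_S$, and $(w(f),\beta^0(f))$ lies in a compact subset of $\Omega$, independently of $m$.
\end{enumerate}
\end{lem}
\begin{proof}
A given lattice is $\Lambda_f$ for at most $q^{m'+q}$ polynomials $f$, since it determines $Q$ up to a scalar and $\xi\bmod A$ up to a unit of $A/Q$. There are $q^{(q-1)(m'+q-1)}$ matrices whose rows have degrees at most $d_a$, and $\#\cP_m\ge q^{qm'}$. So, for given $(d_a)$, each of these matrices occurs with probability at most $O_q(1)$ times the inverse of their number. This gives (2).

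Suppose that $\max d_a-\min d_a=k$. By adding multiples of a row of least degree to a row of greatest degree, we get $q^k$ bases of the same lattice with the same degrees. So the tuple $(d_a)$ has probability $O_q(q^{-k})$, and there are at most $(k+1)^{q-1}$ such tuples. Also $v(Q)>c$ has probability $O(q^{-c})$. This gives (1).

For (3), let $v$ be finite. Then $v(f)<q$, and $v(\varpi)$ and $v(Q)$ are bounded. Moreover $w_0,b_1,\dots,b_{q-1}$ is a basis of $O_v$ over its $q$th powers. At $\infty$, both $qd_a$ and $v_\infty(\varpi)$ are $m/(q-1)+O(1)$, we have $\deg\xi_k\le0$, and $\mathbf b$ is reduced. In both cases the stated elements and $w(f)$ are bounded, and $|\sum_ay_a^q\varpi b_a|_v\asymp\max_a|y_a|_v^q$ for $y_a\in K_v$, uniformly in $f$. The assertion follows.
\end{proof}

\subsection{Auxiliary primes}
Fix $n\ge1$. We say that a family of residues modulo $P$ is \emph{$D$-free} if it satisfies no nontrivial linear relation with coefficients in $A$ of degree at most $D$. A prime $P$ is \emph{$D$-regular} for $f$ if $\deg P>D$, if $P$ divides $Q$ exactly once, and if, with $\hat x=Px\bmod P$:
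\begin{enumerate}
\item[(i)] the family $(Q_k)_{k\ne k_0}$ is $D$-free modulo $P$;
\item[(ii)] for each $1\le e\le n$, the family $(b_{ik_1}^{q^e}\hat x_{i'})_{i,i'}$ is $D$-free modulo $P$.
\end{enumerate}

\begin{lem}\label{primes}
Given $c,D$ and $\epsilon>0$, there is $\delta'$ with the following property for large $m$. Outside a set of probability $\epsilon$, every $f\in\cP_m(c)$ has a $D$-regular prime of degree at most $\delta'$, selected by a rule depending only on $Q$.
\end{lem}
\begin{proof}
Fix $P$ with $\deg P>D$. For large $m$, the probability that $P\mid Q$ and (i) fails is $O(|P|^{-2})$. Here and below the constants may depend on $q,n,c,D$.

We prove the same bound for (ii). Put $\ell=q-1\ge2$, and let $y$ be the column of index $k_1$ of $\mathbf b\bmod P$. We have $\hat x\neq0$ and $\hat x\mathbf b=0$. A relation in (ii) reads $\sum_iy_i^{q^e}L_i(\hat x)=0$, where the linear forms $L_i$ are not all zero modulo $P$. This is a linear condition on $(y_i^{q^e})$. It is independent of the condition $\sum_i\hat x_i^{q^e}y_i^{q^e}=0$, unless
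\[L_i(\hat x)\,\hat x_{i'}^{q^e}=L_{i'}(\hat x)\,\hat x_i^{q^e}\qquad\text{for all }i\ne i'.\]
If $L_i\neq0$, this is not a polynomial identity, because $\hat x_i^{q^e}$ does not divide $L_i$. So it holds for $O(|P|^{\ell-2})$ projective points $\hat x$. There are therefore $O(|P|^{2\ell-3})$ possibilities for the pair formed by $y$ and the line of $\hat x$. The other columns can be chosen in $|P|^{(\ell-1)^2}$ ways. This leaves $O(|P|^{\ell^2-2})$ matrices, and Lemma \ref{tight}(2) gives the bound.

Choose $\delta>D$ so that the sum of these bounds over all $P$ with $\deg P\ge\delta$ is less than $\epsilon/2$. As $m\to\infty$, the probability that $Q$ has no simple prime factor with degree in $[\delta,\delta']$ is at most $\frac32\prod(1-|P|^{-1}+|P|^{-2})$, the product being over the primes in that range. This is less than $\epsilon/2$ for large $\delta'$. Select the first such factor in a fixed ordering of the primes.
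\end{proof}

\subsection{A multilinear form}\label{multi}
Every nontrivial character of $\mathbb T$ takes at $\omega(f)$ the value $\psi(\cR(f))$, where
\[\cR(f)=\sum_{j=1}^n\sum_{a,i}\Res\big(\lambda^j_{ai}\{b_a^{j-1}x_i\}\big),\qquad\lambda^j\in M_{q-1}(R),\quad\lambda^n\neq0.\]
Fix these data, and let $\lambda_a$ be the row of index $a$ of $\lambda^n$. Let $\Delta'$ be a positive power of $\Delta$ which clears the denominators of $\lambda^n$. Let $D_0\geq1$ exceed the degrees of $\Delta'$ and of the entries of $\Delta'\lambda^n$. We call $P_1,\dots,P_{2n}$ a \emph{good sequence} for $f$ if each $P_l$ is $D_l$-regular, where
\[D_l=D_0+q^n\deg(P_1\cdots P_{l-1}).\]
These primes are distinct and do not belong to $S$.

Fix $f$ with a good sequence, and put $\F_l=A/P_l$. For $\nu=(\nu_l)_{l\le2n}$, with $\nu_l=(\alpha_l,\gamma_l)\in\F_l^2$, define
\[\xi_k(\nu)=\xi_k+\sum_l\{(\alpha_l-1)\xi_k\}_{P_l},\qquad x_i(\nu)=x_i+\sum_l\{(\gamma_l-1)x_i\}_{P_l}.\]
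For $\mathbf c=(c_l)\in\Gamma=\prod_l\F_l^\times$, put $\nu(\mathbf c)=(c_l,c_l^{-1})_l$. Let $\mathbf c\cdot f$ be the polynomial with the same $Q$, and with $\xi_k(\nu(\mathbf c))$ in place of $\xi_k$. This multiplies $\xi\bmod A$ by a unit of $A/Q$, and defines an action of $\Gamma$ on the elements of $\cP_m$ with the given $Q$. The lattice $\Lambda_f$ and the matrix $\mathbf b$ do not change. By \eqref{xchar}, $x\bmod A$ is multiplied by the inverse unit, so it becomes $x(\nu(\mathbf c))$. In particular the sequence is still good for $\mathbf c\cdot f$.

For any $\nu$, put $b_{ak_0}(\nu)=-\sum_{k\ne k_0}\xi_k(\nu)b_{ak}$. This is a polynomial, since each of its principal parts vanishes. Put $b_{ak}(\nu)=b_{ak}$ for $k\neq k_0$, $b_a(\nu)=\sum_k\theta^kb_{ak}(\nu)^q$, and
\[B_\nu(y)=\theta^{k_0}[y/Q]^q+\sum_k\theta^k\Big[\sum_i\{yx_i(\nu)\}\,b_{ik}(\nu)\Big]^q\qquad(y\in R).\]
Brackets and $q$th powers are $\F_q$-linear. So $B_\nu(y)$ is $\F_q$-linear in $y$, and is a polynomial of degree at most $2$ in $\nu$ over $\F_q$. Define $\cR(\nu)$ by the formula for $\cR(f)$, with $B_\nu^{j-1}(b_a(\nu))$ and $x_i(\nu)$ in place of $b_a^{j-1}$ and $x_i$. Then $\cR(\nu)$ is a polynomial of degree at most $2n$, and
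\[\cR(\mathbf c\cdot f)=\cR(\nu(\mathbf c)).\]
Let $T(\nu_1,\dots,\nu_{2n})$ be the $2n$-fold difference of $\cR(\nu)$ in the directions $\nu_l\in\F_l^2$. It is an $\F_q$-multilinear form. We write $\EE$ for the average over a finite set.

\begin{lem}\label{bias}
We have $0\le\EE\,\psi(T(\nu_1,\dots,\nu_{2n}))\le2nq^{-D_0}$.
\end{lem}
\begin{proof}
For each $l$, the average is the probability, over the other variables, that $T$ vanishes identically in $\nu_l$. So it is nonnegative, and it can only increase when the variables are restricted to subspaces.

\emph{Step 1.} We restrict to $\alpha_l=0$ for $l\le n$ and $\gamma_l=0$ for $l>n$. For $1\le l\le n$, put
\[e_i^l=-\sum_{k\ne k_0}\{\alpha_{n+l}\xi_k\}_{P_{n+l}}\,b_{ik}\in A.\]
The part of degree $2n$ of $\cR(\nu)$ comes from the term $j=n$. It is obtained by taking the linear parts of $b_{\cdot k_0}(\nu)$ and of $x(\nu)$ alternately, $n$ times each. Therefore
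\[T=\sum_{\sigma,\sigma'\in\mathfrak S_n}\ \sum_a\Res(\lambda_ay_n),\]
where $y_0=\mathbf e_a$ is the standard basis vector of $K^{q-1}$, and
\[(y_j)_{i'}=\Big\{\gamma_{\sigma(j)}\,x_{i'}\,\theta^{k_0}\Big(\sum_ie_i^{\sigma'(j)}(y_{j-1})_i\Big)^q\Big\}_{P_{\sigma(j)}}.\]
We have omitted the square brackets around the inner sum, because it is a polynomial. Indeed, for $j\geq2$ its only possible pole is at $P_{\sigma(j-1)}$, and this pole cancels since $x\mathbf b\in A^{q-1}$.

\emph{Step 2.} Let $\Pi=P_1\cdots P_n$ and $P=P_{n+l}$. We claim that the map
\[\F_{n+l}\to(A/\Pi)^{q-1},\qquad\alpha\mapsto\big(\{\alpha\xi_k\}_P\bmod\Pi\big)_{k\ne k_0}\]
is surjective. If not, there are polynomials $r_k$ of degree less than $\deg\Pi$, not all zero, such that the residues of $\sum_kr_k\{\alpha\xi_k\}_P/\Pi$ at the primes dividing $\Pi$ add up to $0$ for every $\alpha$. There is no residue at infinity, so the residue at $P$ vanishes for every $\alpha$. Then $\sum_kr_kQ_k\equiv0\pmod P$, contrary to (i).

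We restrict $\alpha_{n+l}$ to the subspace on which the image is zero, except for the component of index $k_1$ modulo $P_l$. Call that component $-\eta_l$. It is uniformly distributed in $\F_l$. Now $e_i^l\equiv\eta_lb_{ik_1}\pmod{P_l}$, and $e_i^l$ is divisible by the other primes of $\Pi$. Only the terms with $\sigma'=\sigma$ survive. With $\gamma'_l=\eta_l^q\gamma_l$, we obtain
\[T=\sum_{\sigma\in\mathfrak S_n}\sum_a\Res\big(\lambda_a\cT_{\sigma(n)}\cdots\cT_{\sigma(1)}\mathbf e_a\big),\qquad(\cT_ly)_{i'}=\Big\{\gamma'_l\,x_{i'}\,\theta^{k_0}\sum_i(b_{ik_1}y_i)^q\Big\}_{P_l}.\]
The probability that one of $\eta_1,\dots,\eta_n,\gamma_1,\dots,\gamma_{n-1}$ is zero is at most $2nq^{-D_0}$. So it is enough to prove that $T$ is a nonzero linear form in $\gamma'_n$ when $\gamma_1',\dots,\gamma'_{n-1}$ are all nonzero.

\emph{Step 3.} For $I\subset\{1,\dots,n-1\}$, let $\cT_I$ be the sum of the products of the $\cT_l$, $l\in I$, in all orders, with $\cT_\emptyset=1$. Put $y_{a,I}=\cT_I\mathbf e_a$ and $o_{a,\emptyset}=\lambda_a$. If $I\ne\emptyset$, the $\F_q$-linear form $y\mapsto\Res(\lambda_a\cT_Iy)$ depends only on $y$ modulo $\prod_{l\in I}P_l$. So it equals $\sum_{l\in I}\Res_{P_l}(o_{a,I}\,y)$ for a row $o_{a,I}$ of negative degree, whose only poles are simple poles at these primes. If the entries of $y$ are principal parts at $P_n$, the residue theorem gives, for every $I$,
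\[\Res(\lambda_a\cT_Iy)=-\Res_{P_n}(o_{a,I}\,y).\]
For $1\le l\le n$, define a matrix $H^l$ over $K$ by
\[H^l_{ii'}=\sum_a\ \sum_{I\sqcup I'=\{1,\dots,l-1\}}(y_{a,I})_i^{\,q^{n-l+1}}(o_{a,I'})_{i'}.\]
Cutting each permutation at the index $n$, we find
\begin{equation}\label{Tfinal}
T=-\Res_{P_n}\Big(\gamma_n'\,\theta^{k_0}\sum_{i,i'}b_{ik_1}^q\,x_{i'}\,H^n_{ii'}\Big).
\end{equation}
The entries of $\Delta'(P_1\cdots P_{l-1})^{q^n}H^l$ are polynomials of degree at most $D_l$. By (ii) and \eqref{Tfinal}, it remains to prove that $H^n\ne0$.

We have $H^1=\lambda^n\ne0$. Suppose that $H^l\neq0$ with $l<n$, and put $e=n-l\geq1$. In the sum defining $H^{l+1}$, the terms with $l\in I'$ have at most a simple pole at $P_l$. If $l\in I$, the principal part of $y_{a,I}$ at $P_l$ is $\cT_l\,y_{a,I\setminus\{l\}}$. Hence, with $\hat x=P_lx\bmod P_l$,
\[P_l^{q^e}H^{l+1}_{ii'}\equiv(\gamma_l'\,\hat x_i\,\theta^{k_0})^{q^e}\sum_{i''}b_{i''k_1}^{\,q^{e+1}}H^l_{i''i'}\pmod{P_l}.\]
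Choose $i$ with $\hat x_i\neq0$, and $i'$ such that the column of index $i'$ of $H^l$ is nonzero. By (ii), the family $(b_{i''k_1}^{q^{e+1}})_{i''}$ is $D_l$-free. So the right side is not zero, and $H^{l+1}\ne0$.
\end{proof}

\subsection{The equidistribution theorem}

\begin{thm}\label{equi}
Let $\Theta$ be a locally constant function with compact support on $\Omega$, and let $\chi$ be a nontrivial character of $\mathbb T$. Then
\[\lim_{m\to\infty}\frac1{\#\cP_m}\sum_{f\in\cP_m\text{ of type }\varphi}\Theta\big(w(f),\beta^0(f)\big)\,\chi(\omega(f))=0.\]
\end{thm}
\begin{proof}
Write $\chi(\omega(f))=\psi(\cR(f))$ as in \S\ref{multi}. Write $\Theta(f)$ for the first factor, extended by $0$ to the polynomials of other types. Fix $c$, and then $D_0$. Apply Lemma \ref{primes} $2n$ times, each time with a value of $D$ computed from the previous values of $\delta'$. Outside a set of arbitrarily small probability, every $f\in\cP_m(c)$ then has a good sequence, selected by a rule depending only on $Q$. The set of $f\in\cP_m(c)$ for which the selected sequence is good is a union of orbits of the groups $\Gamma$. By Lemma \ref{tight}(1), it suffices to bound the average on each orbit by a quantity which tends to $0$ as $D_0\to\infty$, for fixed $c$.

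Let $f',f''$ be in one orbit. Then $\xi'-\xi''\in\DD^{q-1}$, and
\[f'-f''=\sum_{k\neq k_0}\theta^{q-1-k}Q^q(\xi_k'-\xi_k'')^q,\qquad b_a'-b_a''=-\theta^{k_0}\sum_{k\ne k_0}b_{ak}^q(\xi_k'-\xi_k'')^q.\]
By Lemma \ref{tight}(3), there is an open subspace $\DD'\subset\DD$, depending only on $c,\varphi,\Theta$, such that $\Theta(f')=\Theta(f'')$ whenever $\xi'-\xi''\in\DD'^{\,q-1}$. Expand $\Theta$ on the orbit in characters of $(\DD/\DD')^{q-1}$. We are left with a bounded number of averages
\[J=\EE_{\mathbf c\in\Gamma}\,\psi\big(\cR_1(\nu(\mathbf c))\big),\]
where $\cR_1-\cR$ is affine in $\nu$. As $2n\ge2$, the $2n$-fold difference of $\cR_1$ is still $T$. The Cauchy-Schwarz inequality, applied once in each variable, gives
\[|J|^{4^n}\le\EE_{\mathbf c,\mathbf c'\in\Gamma}\,\psi\big(T(\nu(\mathbf c)-\nu(\mathbf c'))\big).\]

When the other variables are fixed, $T$ is a linear form $L$ in $\nu_l$. The average over $c_l,c_l'$ is then $|\EE_{c_l}\psi(L(c_l,c_l^{-1}))|^2$. This equals $1$ if $L=0$. Otherwise it is at most $16/|P_l|$, by Weil's bound $2|P_l|^{1/2}$ for Kloosterman sums \cite[Theorem 5.45]{LN}. The average of $\psi\circ L$ over $\F_l^2$ is $1$ in the first case and $0$ in the second. We may therefore replace the arguments of $T$, one after another, by uniform elements of $\F_l^2$, with an error of at most $16q^{-D_0}$ each time. By Lemma \ref{bias},
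\[|J|^{4^n}\le34\,n\,q^{-D_0}.\qedhere\]
\end{proof}

\section{Special $L$-values of twists}

Let $\Phi$ be admissible and simple, and fix a nonzero $\varphi\in A$. For $f\in\cP_m$ of type $\varphi$, put
\[\cG=\varpi\ls R^r,\qquad V_f=\cG\cap\cL^0.\]
The space $V_f$ has finite dimension and is stable under $\kappa$.

\begin{prop}\label{transfer}
\begin{enumerate}
\item For large $m$, we have $L(\Phi,f,z)=\det(1-z\tau\mid W)\,\det(1-z\kappa\mid V_f)$.
\item If $\beta(f)\in Y_c$, then $\kappa-1$ is invertible on $V_f$, and its inverse has norm at most $Cc$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Multiplication by $\varpi$ carries $\kappa_f$ to $\kappa$, and every moderate vector is sent into $\cL$ by a power of $\kappa$. So \eqref{trace} gives $L(\Phi,f,z)=\det(1-z\kappa\mid\cG\cap\cL)$. Since $v(f)<q$ at the finite places, we have $\sum_{v\in S}v(\varpi)\deg v=m/(q-1)+O(1)$. By \eqref{RR}, the quotient $(\cG\cap\cL)/V_f$ equals $\cL/\cL^0$ for large $m$. This is the dual of $W$.

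(2) Put $\beta=\beta(f)$. Apply Lemmas \ref{rightinv} and \ref{param} over $R$, with $f$ in place of $\varphi$. They show that $\kappa-1$ has a right inverse on $\cG$ of norm at most $C$, and that $\cG\cap\cS=G_\beta(\cE_R)$. Let $g_0\in V_f$. Using also Proposition \ref{surj}, choose $g_1\in\cG$ and $g_2\in\cL^0$, of norm at most $C\|g_0\|$, with $(\kappa-1)g_1=(\kappa-1)g_2=g_0$.

Suppose that (a) holds, and let $g\in V_f$ satisfy $(\kappa-1)g=g_0$. Then $g-g_1=G_\beta(u)$ with $u\in\cE_R$, and $g-g_2\in\cB$. So $\dist(u,\cB_\beta)\le C\|g_0\|$, and $\|g\|\le Cc\|g_0\|$.

Suppose that (b) holds. Write $g_1-g_2=G_\beta(u)+g_3$, with $u\in\cE_R$ and $g_3\in\cB$ of norm at most $Cc\|g_0\|$. Then $g=g_1-G_\beta(u)=g_2+g_3$ lies in $V_f$, and $(\kappa-1)g=g_0$.

So $\kappa-1$ is injective in the first case and surjective in the second, with the stated bound. As $V_f$ has finite dimension, it is bijective in both cases.
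\end{proof}

\begin{prop}\label{mostly}
We have $\displaystyle\lim_{c\to\infty}\limsup_{m\to\infty}\operatorname{Prob}\big(f\text{ has type }\varphi\text{ and }\beta(f)\notin Y_c\big)=0$.
\end{prop}
\begin{proof}
Otherwise there are $\epsilon>0$ and $m_c\to\infty$ such that the probability for $m=m_c$ is at least $\epsilon$, for every integer $c\geq1$. Consider the distributions of $(w(f),\beta^0(f),\omega(f))$ on $\Omega\times\mathbb T$, for $f\in\cP_{m_c}$ of type $\varphi$. They have mass at most $1$, and they are tight by Lemma \ref{tight}. By Theorem \ref{equi}, a subsequence converges to the product of a measure on $\Omega$ with the Haar measure of $\mathbb T$. The sets $Y_c$ are open and increasing. So each closed set $\{\beta\notin Y_c\}$ has measure at least $\epsilon$ for the limit, and so has their intersection $\{\beta\in Z\}$. This contradicts Theorem \ref{transversal}.
\end{proof}

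Now let $\Phi$ be any admissible matrix. Take a composition series of $\kk(\theta)^r$ for $h\mapsto h^{(1)}\Phi$, and intersect it with $(\kk\otimes R)^r$. As $\kk\otimes R$ is a principal ideal domain, we get $U\in GL_r(\kk\otimes R)$ such that $U^{(1)}\Phi U^{-1}$ is block triangular with simple diagonal blocks. This change replaces $\Psi_j$ by $U\Psi_j(U^{(j)})^{-1}$, so the blocks are admissible. The function $L(\Phi,f,z)$ is the product of the $L$-functions of the blocks. We define $\rho_v(f)$ as the sum, over the blocks, of the numbers defined in \S\ref{local}. It depends only on the class of $f$ in $K_v^\times/K_v^{\times(q-1)}$.

\begin{thm}\label{main}
Let $q\ge3$, and let $\Phi$ be an admissible matrix, for example the matrix of an abelian $t$-module over $\F_q(\theta)$. For large $m$ and all $f\in\cP_m$,
\[\ord_{z=1}L(\Phi,f,z)\ge\sum_{v\in S}\rho_v(f).\]
The proportion of $f\in\cP_m$ for which equality holds tends to $1$ as $m\to\infty$. The same is true among the squarefree polynomials, among those free of $(q-1)$th powers, and in any family of positive lower density in $\cP_m$.
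\end{thm}
\begin{proof}
There are finitely many types and finitely many blocks. Apply Propositions \ref{transfer} and \ref{mostly} to each type and each block. Abelian $t$-modules are covered by Lemma \ref{positive}.
\end{proof}

\begin{rmq}
For each $v$, at most $r$ classes $\varphi$ have $\rho_v(\varphi)>0$. To see this we may assume that $\Phi$ is simple. Such a class gives $h\ne0$ with $\tau h=h$. Then $\varphi^{1/(q-1)}h$ is fixed by $h\mapsto h^{(1)}\Phi$, over the maximal Kummer extension $K'$ of $K_v$ of exponent $q-1$. Distinct classes give eigenvectors for distinct characters of $\operatorname{Gal}(K'/K_v)$, so these vectors are independent over $\kk$. Fixed vectors which are independent over the fixed field $\kk$ are independent over $\widehat{K'}$, so there are at most $r$ of them.
\end{rmq}

\begin{rmq}
The Euler factor of $M_f$ at a prime $v\in S$, as defined in \cite{CG}, depends only on the class of $f$ at $v$. Theorem \ref{main} therefore also determines the order of the full $L$-function for $100\%$ of the twists. Replacing $\Phi$ by $z_0\Phi$ gives the same statement at any $z_0\in\kk$ with $\|z_0\|\ge1$. The proof gives no rate of convergence, and it does not determine the mean of the analytic rank.
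\end{rmq}

We finish with the tensor powers of the Carlitz module. Let $N\ge1$, $S=\{\infty\}$ and $\Phi=(t-\theta)^N$, so that
\[L(\Phi,f,z)=\sum_{a\text{ monic}}\chi_f(a)\,a(t)^Nz^{\deg a}.\]
Let $\sgn f$ be the leading coefficient of $f$. Put $\rho(f)=1$ if $q-1$ divides $\deg f+N$ and $\sgn f=(-1)^N$, and $\rho(f)=0$ otherwise. Let $L^*(f)\in\F_q[t]$ be the coefficient of $(z-1)^{\rho(f)}$ in $L(\Phi,f,z)$. When $\rho(f)=0$, this is $L(\chi_f,-N)$ with $\theta$ renamed as $t$.

\begin{cor}\label{carlitz}
For every $\epsilon>0$ there is $c$ such that, for large $m$, a proportion at least $1-\epsilon$ of the $f\in\cP_m$ satisfy
\[\ord_{z=1}L(\Phi,f,z)=\rho(f)\qquad\text{and}\qquad\Big|\deg L^*(f)-\frac{Nm}{q-1}\Big|\le c.\]
\end{cor}
\begin{proof}
We first compute $W$ with $f$ in place of $\varphi$. A nonzero $h\in W$ must have $\deg_\theta\tau h=\deg_\theta h$, that is, $\deg_\theta h=-(m+N)/(q-1)$. So $\dim W\le1$, and $W=0$ unless $q-1$ divides $m+N$. In that case write $f\cdot(t-\theta)^N=\lambda\,\theta^{m+N}y$, with $\lambda=(-1)^N\sgn f$ and $y\in1+\theta^{-1}\kk[\theta^{-1}]$. Then $\theta^{-(m+N)/(q-1)}\prod_{j\ge0}y^{(j)}$ is an eigenvector of $\tau$ with eigenvalue $\lambda$. Hence $\rho_\infty(f)=\rho(f)$. By Proposition \ref{transfer}(1), $L^*(f)$ equals $\det(\kappa-1\mid V_f)$ up to a factor in $\F_q^\times$.

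We have $\dim V_f=m/(q-1)+O(1)$. The operator $t^{-N}(\kappa-1)$ preserves the unit ball of $V_f$, and modulo $t^{-1}$ it is induced by $X$. The kernel of this reduction lies in $\cU\cap\{\sum_ay_a^q\beta_a^0(f):\ y_a\in A\}$. Outside a set of small probability, this space has bounded dimension by Lemma \ref{tight}, and the inverse of $t^{-N}(\kappa-1)$ exists and has bounded norm by Propositions \ref{transfer} and \ref{mostly}. Then the elementary divisors of this operator which are not units are bounded in number and in valuation. So its determinant has bounded valuation, and $\deg L^*(f)=N\dim V_f+O(1)$.
\end{proof}

\end{document}
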